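\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title[On the weak Hilbert-Smith conjecture]{On products of spheres and the weak Hilbert-Smith conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Hilbert's fifth problem, read as a question about transformation groups, leads to the following statement.

\begin{conjec}[Hilbert-Smith Conjecture]
Only Lie groups occur among the compact groups acting effectively on connected manifolds.
\end{conjec}

By a classical reduction, it is enough to exclude the groups $A_p$ of $p$-adic integers. This was done for smooth actions and in dimensions at most two in~\cite{MZ}, for Lipschitz actions in~\cite{RS}, and in dimension three in~\cite{Pa}. A recent preprint of OpenAI~\cite{O} presents a proof of the whole conjecture, based on Verdier duality and on an integrality theorem for Witt groups of categories of sheaves. We make no use of it.

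An older approach studies the orbit space. Yang~\cite{Y} showed that $M/A_p$ would have cohomological dimension $\dim M+2$, which leaves open whether its covering dimension is finite. Dranishnikov~\cite{Dr} singled out the finite dimensional case for free actions (see also~\cite{CDT}). For $A_p$ and closed manifolds it reads as follows.

\begin{conjec}[Weak Hilbert-Smith Conjecture]\label{weak}
There is no free action of $A_p$ on a closed manifold $M$ with $\dim M/A_p<\infty$.
\end{conjec}

The main theorem of~\cite[Section 5]{Dr} derives Conjecture~\ref{weak} from two hypotheses. The first is the {\em Injectivity Conjecture}, stated below as Conjecture~\ref{IC}. It says that a given nonzero cohomology class of the base survives in every fibration with manifold fiber that is close enough to a product. The second is a positive answer to the {\em Essential Lens Sequence} problem. This problem asks for an inverse sequence of lens spaces $S^{2n_i-1}/\Z_{p^{k_i}}$ with $k_i\to\infty$ and $n_i>p^{k_i-k_0}$, whose bonding maps are surjective on fundamental groups and whose covering spheres have a cell-like limit.

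We give a short proof of that theorem, in which the second hypothesis is not needed.

\begin{thm}\label{main}
The Injectivity Conjecture for complex K-theory implies Conjecture~\ref{weak} for every prime $p$.
\end{thm}

The outline is Dranishnikov's, and he credits its starting point to Williams~\cite{Wi}. One finds a long nonzero product in the K-theory of the orbit space $B$ of a free $A_p$-action, lifts it to a Borel construction, and compares its length with $\dim M/A_p$. In~\cite{Dr} the comparison is made by means of a cell-like map. That requires the free $A_p$-space over $B$ to have trivial shape, and this is the reason for the lens sequence.

We observe that no condition on the shape is necessary. The class in question is a power of $1-\eta$, where $\eta$ is the line bundle of a character of $A_p$, and such a bundle exists over every free orbit space, in particular over $M/A_p$. So we may replace the inverse limit of spheres by their {\em product}. If the dimensions of the spheres grow fast enough, their Euler classes vanish in K-theory mod $p$, and the Gysin sequence shows that the power of $1-\eta$ is nonzero. Thus the proof does without the lens sequence, the K-theory of lens spaces, cell-like maps, shape theory, and Yang's theorem. We also verify in full that the Borel construction satisfies the assumptions of the Injectivity Conjecture.

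Some of the ingredients have appeared before. K-theoretic Euler classes are the usual tool in Borsuk-Ulam theorems for cyclic $p$-groups; see Munkholm~\cite{Mu} and Crabb~\cite{Cr}. A reduction mod $p$ like ours is applied to lens spaces in~\cite[Section 3]{Dr}. Levin~\cite{Le} studies $p$-adic orbit spaces through the circle bundles of characters. Chirvasitu and D\c{a}browski~\cite{CD} use free $A_p$-actions on products of spheres of one fixed dimension to construct equivariant maps $X*A_p\to X$. Propositions~\ref{fibration}, \ref{nil} and~\ref{average} below are standard, and their proofs are included for completeness.

\section{Preliminaries}

\subsection{$p$-Adic actions}
A compactum is a compact metrizable space. We write $\Z_{p^i}=A_p/p^iA_p$. For $i\ge1$ let
$$\chi_i(g)=\exp(2\pi\sqrt{-1}\,g/p^i)$$
be the standard character of $A_p$ with kernel $p^iA_p$. For $j\ge i$ it is also a character of $\Z_{p^j}$, and $\chi_i=\chi_j^{p^{j-i}}$.

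Let $A_p$ act freely on a compactum $X$. Then $\Z_{p^i}$ acts freely on $X/p^iA_p$. Hence $X/p^iA_p\to X/A_p$ is a finite covering, and $X$ is the inverse limit of these coverings. The line bundle over $X/A_p$ associated with the $i$-th covering is
$$\eta_i(X)=(X\times\C)/A_p,\qquad g(x,z)=(gx,\chi_i(g)z).$$
The same formula defines $\eta_i(X)$ when $X$ is a free $\Z_{p^j}$-space with $j\ge i$. These bundles are preserved under pull-back by equivariant maps.

\subsection{Borel construction}
Let $A_p$ act freely on compacta $P$ and $M$, and put $B=P/A_p$, $Y=M/A_p$, and $E=(P\times M)/A_p$. We write $[x,m]$ for the orbit of $(x,m)$. The projections form a commutative diagram
$$
\begin{CD}
P @<<< P\times M @>>> M\\
@VqVV @VVV @VVV\\
B @<\pi_B<< E @>\pi_Y>> Y.
\end{CD}
$$
The maps in the upper row are equivariant. Therefore
\begin{equation}\label{same}
\pi_B^*\,\eta_i(P)\cong\eta_i(P\times M)\cong\pi_Y^*\,\eta_i(M).
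\end{equation}

\begin{prop}\label{fibration}
The map $\pi_B$ is a Hurewicz fibration.
\end{prop}
\begin{proof}
Let $\Omega$ be the space of pairs $(x,\gamma)$, where $x\in P$ and $\gamma$ is a path in $B$ starting at $q(x)$. Since $q$ is an inverse limit of coverings, $\gamma$ has a unique lift $\gamma_x$ starting at $x$, and this lift depends continuously on $(x,\gamma)$. By uniqueness, $\gamma_{gx}=g\gamma_x$. Hence the rule
$$([x,m],\gamma)\longmapsto\bigl(t\mapsto[\gamma_x(t),m]\bigr)$$
is a well defined path lifting function for $\pi_B$. It is continuous because its domain is the orbit space of $\Omega\times M$.
\end{proof}

\subsection{K-theory}
We use complex K-theory of compacta, defined by vector bundles, and three of its basic properties. Here $\Gamma$ is a finite group with representation ring $R(\Gamma)=K^0_\Gamma(pt)$.

\begin{enumerate}
\item[(K1)] If $X$ is the limit of an inverse sequence of compacta $X_j$, then $K^0(X)=\varinjlim K^0(X_j)$ \cite[Theorem 6.3.2]{RLL}.
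\item[(K2)] If $\Gamma$ acts freely on $X$, then $K^0_\Gamma(X)=K^0(X/\Gamma)$ \cite[Section 2]{Se}.
\item[(K3)] Let $\Gamma$ act on the unit sphere $S\subset\C^n$ by a character $\chi$. For a compact $\Gamma$-pair $(X,A)$, the kernel of
$$K^*_\Gamma(X,A)\to K^*_\Gamma(X\times S,A\times S)$$
equals $(1-\chi)^nK^*_\Gamma(X,A)$. This is the Gysin sequence, which follows from the Thom isomorphism \cite[Section 3]{Se}.
\end{enumerate}

We recall how coefficients mod $p$ are introduced. Let $W$ be the Moore space obtained by attaching a disk to $S^1$ by a map of degree $p$. Give it the trivial action and a base point $w\in S^1$, and put
$$K^*_\Gamma(X;\Z_p)=K^*_\Gamma(X\times W,X\times w).$$
The triple $(W,S^1,w)$ yields a natural exact sequence
\begin{equation}\label{coeff}
K^0_\Gamma(X)\xrightarrow{\,p\,}K^0_\Gamma(X)\to K^0_\Gamma(X;\Z_p)\to K^1_\Gamma(X)\xrightarrow{\,p\,}K^1_\Gamma(X).
\end{equation}
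In particular, $p^2$ annihilates $K^0_\Gamma(X;\Z_p)$.

\section{Products of spheres}

Let $S_i$ be the unit sphere in $\C^{2p^i}$, on which $A_p$ acts by the character $\chi_i$. From now on
$$P=S_1\times S_2\times S_3\times\cdots\qquad\text{and}\qquad B=P/A_p,$$
where the action is diagonal. It is free, since for every $g\ne0$ some $\chi_i(g)$ differs from $1$. The compactum $B$ is connected and locally connected, being a quotient of $P$.

\begin{prop}\label{long}
If $N<p^a$, then $(1-\eta_a(P))^N\ne0$ in $K^0(B)$.
\end{prop}
\begin{proof}
The group $\Z_{p^j}$ acts freely on $P_j=S_1\times\dots\times S_j$, and $B$ is the inverse limit of the spaces $P_j/\Z_{p^j}$. Fix $j\ge a$, and put $\Gamma=\Z_{p^j}$ and $R=R(\Gamma)$. By (K1) and (K2), it suffices to show that $(1-\chi_a)^N\in R$ has nonzero image in $K^0_\Gamma(P_j)$.

Put $t=\chi_j$, so that $R=\Z[t]/\langle 1-t^{p^j}\rangle$. Then
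$$R/pR=\Z_p[t]/\langle(1-t)^{p^j}\rangle,\qquad 1-\chi_i\equiv(1-t)^{p^{j-i}}\pmod p$$
for all $i\le j$. Consequently
$$(1-\chi_a)^N\notin pR\qquad\text{and}\qquad(1-\chi_i)^{p^i}\in pR.$$

By the first relation and \eqref{coeff}, the image of $(1-\chi_a)^N$ in $K^0_\Gamma(pt;\Z_p)$ is nonzero. By the second, $(1-\chi_i)^{2p^i}$ lies in $p^2R$, so it annihilates $K^0_\Gamma(X;\Z_p)$ for every $X$. Hence, by (K3), all the maps
$$K^0_\Gamma(pt;\Z_p)\to K^0_\Gamma(P_1;\Z_p)\to\dots\to K^0_\Gamma(P_j;\Z_p)$$
are injective. Thus $(1-\chi_a)^N$ has nonzero image in $K^0_\Gamma(P_j;\Z_p)$, and therefore in $K^0_\Gamma(P_j)$.
\end{proof}

\section{Reduction to the Injectivity Conjecture}

\subsection{Dimension and line bundles}

\begin{prop}\label{nil}
If $\lambda$ is a line bundle over a compactum $Y$ with $\dim Y\le d$, then $(1-\lambda)^{d+1}=0$ in $K^0(Y)$.
\end{prop}
\begin{proof}
By Ostrand's theorem~\cite[Theorem 3.2.4]{En}, a finite open cover of $Y$ has an open refinement which is a union of $d+1$ families of pairwise disjoint sets. Apply this to a cover trivializing $\lambda$, take the union of each family, and shrink. We get closed sets $F_0,\dots,F_d$ that cover $Y$, with $\lambda$ trivial on each of them. Then $1-\lambda$ comes from each $K^0(Y,F_i)$, so its $(d+1)$-st power comes from $K^0(Y,F_0\cup\dots\cup F_d)=0$.
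\end{proof}

\subsection{Injectivity conjecture}
Let $M$ be a compactum with a given metric. Following~\cite{Dr}, we say that $\pi:E\to B$ has {\em isometric fibers} $M$ if $E$ carries a metric in which every fiber is isometric to $M$. A {\em fiberwise $\epsilon$-map} is a map $f:E\to M\times B$ with $pr_B\circ f=\pi$ whose point preimages have diameter less than $\epsilon$. The map that we construct will also be surjective.

\begin{conjec}[Injectivity Conjecture \cite{Dr}]\label{IC}
Let $M$ be a closed manifold with a given metric, let $B$ be a connected and locally connected compactum, and let $\alpha\in K^0(B)$ be nonzero. Then there is $\epsilon>0$ with the following property. If a Hurewicz fibration $\pi:E\to B$ with isometric fibers $M$ admits a fiberwise $\epsilon$-map $f:E\to M\times B$, then $\pi^*\alpha=f^*pr_B^*\alpha$ is nonzero.
\end{conjec}

In~\cite{Dr} this is conjectured for all generalized cohomology theories, and for Hilbert cube manifolds too. We need only the case above, and only for the space $B$ of Section 3. The next two propositions supply the metric and the $\epsilon$-map.

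\begin{prop}\label{metric}
Let $A_p$ act freely and by isometries on a compactum $(M,\rho)$. Then $E=(P\times M)/A_p$ has a metric for which, for every $x\in P$, the map $m\mapsto[x,m]$ is an isometry of $M$ onto $\pi_B^{-1}(q(x))$.
\end{prop}
\begin{proof}
The numbers $\delta_i=\max\{\rho(m,gm)\mid m\in M,\ g\in p^iA_p\}$ are positive and tend to zero. So
$$\sigma(x,x')=\max_{i\ge1}\ p\,\delta_{i-1}\|x_i-x_i'\|$$
is an invariant metric inducing the topology of $P$. If $g$ lies in $p^{i-1}A_p\setminus p^iA_p$, then $\chi_i(g)$ is a nontrivial $p$-th root of unity, and hence $\|x_i-gx_i\|\ge1/p$. It follows that $\sigma(x,gx)\ge\rho(m,gm)$ for all $g$, $x$ and $m$.

Give $E$ the quotient metric
$$D([x,m],[x',m'])=\min_{g\in A_p}\bigl(\sigma(x,gx')+\rho(m,gm')\bigr).$$
For $x'=x$ the sum on the right is at least
$$\rho(m',gm')+\rho(m,gm')\ge\rho(m,m'),$$
and it equals $\rho(m,m')$ when $g=0$.
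\end{proof}

\begin{prop}\label{average}
Let $A_p$ act on a closed manifold $(M,\rho)$, and let $\epsilon>0$. Then for some $k$ there is a surjective map $\phi:M\to M$ which is constant on the orbits of $p^kA_p$ and satisfies $\rho(\phi(m),m)<\epsilon/2$ for all $m$.
\end{prop}
\begin{proof}
Embed $M$ in some $\R^s$ as a retract of a neighborhood~\cite[Corollary A.9]{Ha}, with retraction $r$. The averages
$$c_k(m)=\int_{p^kA_p}gm\,dg\in\R^s$$
with respect to normalized Haar measure are constant on the orbits of $p^kA_p$, and they converge uniformly to the inclusion $M\subset\R^s$. For large $k$ the map $\phi=r\circ c_k$ is therefore defined, $\epsilon/2$-close to the identity, and homotopic to it. It has degree one mod $2$ on each component of $M$, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $A_p$ acts freely on a closed manifold $M$ and that $d=\dim M/A_p$ is finite. Fix an invariant metric $\rho$ on $M$. Choose $a$ with $p^a>d+1$. By Proposition~\ref{long},
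$$\alpha=(1-\eta_a(P))^{d+1}\in K^0(B)$$
is nonzero. Let $\epsilon$ be given by Conjecture~\ref{IC} for $(M,\rho)$, $B$ and $\alpha$. Then take $k$ and $\phi$ from Proposition~\ref{average}.

We now let $A_p$ act on $M$ through the isomorphism $A_p\to p^kA_p$, leaving the action on $P$ unchanged. The new action is free and isometric. Its orbit space $Y$ is a finite covering of the original one, so $\dim Y=d$. Form the Borel construction $E=(P\times M)/A_p$ for this action. By Propositions~\ref{fibration} and~\ref{metric}, $\pi_B:E\to B$ is a Hurewicz fibration with isometric fibers $M$.

Since $\phi$ is invariant, the formula
$$f([x,m])=(\phi(m),q(x))$$
defines a fiberwise map of $E$ onto $M\times B$. Two points with the same image have the form $[x,m]$ and $[x,m']$ with $\phi(m)=\phi(m')$, so the distance between them is $\rho(m,m')<\epsilon$. Thus $f$ is a fiberwise $\epsilon$-map, and $\pi_B^*\alpha\ne0$ by the choice of $\epsilon$.

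On the other hand, \eqref{same} and Proposition~\ref{nil} give
$$\pi_B^*\alpha=\pi_Y^*\bigl((1-\eta_a(M))^{d+1}\bigr)=0.$$
This contradiction proves the theorem.
\end{proof}

\end{document}
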